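# The existence of strictly Neumaier graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed nexus $e\ge2$, the elementary counting conditions for a strictly Neumaier graph are sufficient once $k/\lambda$ exceeds a fixed power of $\log v$. For nexus 1 the same holds up to order $s^{\gamma\log s}$, where $s$ is the size of the regular clique. Some upper limit is necessary there: for each $s\ge3$ there are only finitely many Neumaier graphs of nexus 1. In particular, every positive integer is the nexus of infinitely many strictly Neumaier graphs, with every sufficiently large clique size.

## 1. Introduction

A graph is *edge-regular* with parameters $(v,k,\lambda)$ if it has $v$ vertices, is $k$-regular, and has every edge in exactly $\lambda$ triangles. A clique is *regular with nexus* $e\ge1$ if every vertex outside it has exactly $e$ neighbours in it. A *Neumaier graph* with parameters $(v,k,\lambda;e,s)$ is a non-complete edge-regular graph with such a clique of size $s$. It is *strictly Neumaier* if it is not strongly regular.

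Double counting gives the standard necessary conditions
$$(v-s)e=s(k-s+1),\qquad (k-s+1)(e-1)=(s-1)(\lambda-s+2),\tag{1}$$
$$2\mid vk,\qquad 2\mid k\lambda,\qquad 3\mid vk\lambda.\tag{2}$$
Call a tuple of positive integers with $e<s<v$ *feasible* if it satisfies (1) and (2). In terms of the rational number $t=(k-s+1)/(s-1)$, condition (1) reads
$$v=s+\frac{s(s-1)t}{e},\qquad k=(s-1)(t+1),\qquad\lambda=s-2+(e-1)t.$$
The basic existence problem asks which feasible tuples belong to strictly Neumaier graphs.

### Previous results

Neumaier [10] asked in 1981 whether any strictly Neumaier graph exists. Greaves and Koolen [8] found infinitely many, all of nexus 1. Evans, Goryainov and Panasenko [5] realised every power of two as a nexus and asked which nexuses occur. Further constructions of nexus 1 appear in [2, 4], and Greaves and Tan [9] obtained other nexuses by cyclotomy. Abiad, Castryck, De Boeck, Khramova and van Veluw [1] unified several nexus 1 constructions using finite rings and found three more infinite families.

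These constructions produce special parameters, often governed by cyclotomic numbers. I know of no earlier theorem showing that (1) and (2) suffice throughout a range, or that every nexus occurs. This account rests on [1] and on my recollection of the literature, which I could not search.

### New results

All logarithms are to base 2.

**Theorem 1.** *For every $e\ge1$ there is a constant $A=A(e)$ with the following property. Let $(v,k,\lambda;e,s)$ be feasible, with*
$$k\ge\lambda(\log v)^A.$$
*If $e=1$, assume also that $s\ge2^{A\sqrt{\log v}}$. Then there is a strictly Neumaier graph with these parameters. It can be chosen to have diameter 3 and exactly one clique of size $s$.*

**Corollary 2.** *For every $e\geq 1$ there are $\gamma>0$ and $s_0$ such that every feasible tuple with $s\ge s_0$ and*
$$(\log s)^{1/\gamma}\le t\le\begin{cases}2^{s^\gamma}&\text{if }e\ge2,\\ s^{\gamma\log s}&\text{if }e=1\end{cases}$$
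*belongs to a strictly Neumaier graph. In particular, for every $e$ and every sufficiently large $s$ there is a strictly Neumaier graph with nexus $e$ and clique size $s$.*

**Theorem 3.** *For each $s\ge3$ there are only finitely many Neumaier graphs with nexus 1 and clique size $s$. For large $s$, their maximum order is at least $s^{\gamma\log s}$, for an absolute constant $\gamma>0$, and at most a tower of twos of height $O(\log s)$.*

The constants are large, so the results do not decide small open cases. Theorem 1 also leaves open the range where $k/\lambda$ is below a power of $\log v$, which includes $v\to\infty$ with $e\ge2$ and $s$ fixed.

### Method

Call a graph a **$\lambda$-graph** if every edge lies in exactly $\lambda$ triangles. It need not be regular, and it may have isolated vertices. We first build a sparse, irregular $\lambda$-graph containing the required clique (Sections 3 and 4). We then construct $\lambda$-graphs with exactly prescribed degrees (Section 5). Finally we superimpose the two without creating further triangles (Section 6).

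Most edges come from the Ruzsa–Szemerédi construction [11]. The exact correction of the degrees is inspired by the absorption method of Rödl, Ruciński and Szemerédi.

## 2. Tools

Besides Hoeffding's inequality, we use four published theorems.

* **Wilson [13].** Fix $e\ge2$ and $\Lambda_0\ge1$. For all sufficiently large $s$ with $(e-1)\mid\Lambda_0(s-1)$ and $e(e-1)\mid\Lambda_0s(s-1)$, there is a $2$-$(s,e,\Lambda_0)$ design.
* **Behrend [3].** There is a constant $c_0$ such that, for every integer $D\ge2$, the interval $[1,D2^{c_0\sqrt{\log D}}]$ contains $D$ integers with no nontrivial three-term arithmetic progression.
* **Sauer–Spencer [12].** Two graphs on $M$ vertices whose maximum degrees satisfy $2\Delta_1\Delta_2<M$ can be placed edge-disjointly on the same $M$ vertices.
* **Triangle removal [11, 6].** For every $\varepsilon>0$ there is $\delta>0$ such that every graph with $v$ vertices and at most $\delta v^3$ triangles can be made triangle-free by deleting at most $\varepsilon v^2$ edges. One may take $1/\delta$ to be a tower of twos of height $O(\log(1/\varepsilon))$.

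In a $\lambda$-graph, $3$ divides $\lambda|E|$. If $\lambda$ is odd, all degrees are even, because each neighbourhood induces a $\lambda$-regular graph.

The first lemma is a form of McNaughton's wrap-around rule.

**Lemma 4.** *A function $\psi:U\to\{0,\dots,j\}$ with sum $jp$, where $p$ is an integer, is a sum of $j$ indicator functions of $p$-subsets of $U$.*

*Proof.* List the elements, repeating each $x$ consecutively $\psi(x)$ times. Deal the list cyclically into $j$ sets. ∎

**Lemma 5.** *Let $P$ be partitioned into sets $P_i$, $i\in\mathbb Z_5$. Let $\Delta\ge1$, let $B$ be a graph on $P$ of maximum degree at most $\Delta$, and let $d:P\to\{0,\dots,\Delta\}$. Suppose that $\Sigma=\sum_Pd$ is even, that $\Sigma\ge100\Delta^2$, and that each $\Sigma_i=\sum_{P_i}d$ is at most $0.21\Sigma$.*

*Then there is a graph with degree function $d$, edge-disjoint from $B$, all of whose edges join consecutive parts. Such a graph is triangle-free and 3-colourable.*

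*Proof.* The integers $E_i=\Sigma/2-\Sigma_{i+2}-\Sigma_{i+4}$ satisfy $E_i\ge8\Delta^2$ and $E_{i-1}+E_i=\Sigma_i$. Pairing half-edges gives a multigraph with degrees $d$ and with $E_i$ edges between $P_i$ and $P_{i+1}$.

Call an edge bad if it is repeated or lies in $B$. Suppose $xy$ is bad, with $x\in P_i$ and $y\in P_{i+1}$. Among the edges $x'y'$ with $x'\in P_i$ and $y'\in P_{i+1}$, at most $4\Delta^2$ have $xy'$ or $x'y$ in the multigraph or in $B$. Choose any other, and replace $xy,x'y'$ by $xy',x'y$. This preserves the degrees and the numbers $E_i$, and reduces the number of bad edges. Repeat until none is left. ∎

Besides $K_{\lambda,\lambda,\lambda}$, we need two families of $\lambda$-graphs.

**The graph $J(a)$.** Let $a\ge100\lambda$ with $a\lambda$ even. Lemma 5 gives a triangle-free, 3-colourable, $\lambda$-regular graph on $a$ vertices. Join it completely to an independent set of size $\lambda$. The result is a 4-colourable $\lambda$-graph with $3\lambda a/2$ edges. It has $\lambda$ vertices of degree $a$ and $a$ vertices of degree $2\lambda$.

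**The graph $J'(b)$.** Let $b\ge\lambda$, and take a $\lambda$-regular bipartite graph with sides $X,Y$ of size $b$. For each $y\in Y$ add a vertex $y'$, joined to $y$ and to the neighbours of $y$ in $X$. Call the set of these vertices $Y'$. Add two independent sets of size $\lambda-1$, joined completely to $X\cup Y$ and to $X\cup Y'$ respectively.

An edge $xy$ has as common neighbours $y'$ and the first added set, and symmetrically for $xy'$. The common neighbours of any other edge form a neighbourhood in the original bipartite graph or in its copy on $X\cup Y'$. So $J'(b)$ is a $\lambda$-graph. It is 3-colourable and has $3b(2\lambda-1)$ edges.

## 3. Adding triangles to prescribed edges

In this section $\lambda\ge16$. An integer is **admissible** if it lies in $[0,\lambda]$ and is even when $\lambda$ is even. When a hypothesis contains $O(\lambda)$, the constant in the conclusion depends only on the constant in that hypothesis.

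An *extension* of a graph adds vertices and edges, with every new edge having a new endpoint. It is **clean** if every new edge lies in exactly $\lambda$ triangles. An extension of an induced subgraph can be carried out inside the ambient graph, and old edges outside that subgraph then gain no triangles.

**Lemma 6 (patch).** *Consider a complete bipartite graph with sides $X,Z$, where $|X|\le\lambda=|Z|$, and let $a$ be admissible. There is a clean extension in which every old edge gains exactly $a$ triangles. It has $O(\lambda)$ new vertices, which induce a 3-colourable graph. The number of new triangles is divisible by $\lambda$.*

*Proof.* Take a new set $X'$ of size $1000\lambda$ or $1000\lambda+1$, so that $a|X|+\lambda|X'|$ is even. Split $X'$ into five nearly equal parts and add $X$ to one of them. Lemma 5 gives a triangle-free graph $F$ in which $X$ is independent, its vertices have degree $a$, and those of $X'$ have degree $\lambda$.

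Add $F$ and join $X'$ completely to $Z$. The triangles consist precisely of an edge of $F$ and a vertex of $Z$. All the assertions follow. ∎

**Lemma 7.** *Consider a complete bipartite graph with sides $X,Y$, where $|X|\le\lambda$ and $|Y|=O(\lambda)$. Let $w$ be a function on $Y$ with admissible values and with sum divisible by $\lambda$. There is a clean extension with $O(\lambda\log\lambda)$ new vertices in which each edge $xy$ gains $w(y)$ triangles. It is obtained by enlarging the side $Y$ and applying patches to the enlarged bipartite graph.*

*Proof.* Put $\epsilon=\gcd(2,\lambda)$ and $\mu=\lambda/\epsilon$. Enlarge $Y$ by a set $Y^+$ of $8\lambda$ or $8\lambda+1$ vertices joined to $X$, and put $w=\lambda$ on $Y^+$. Choose the size so that the sum of $u_0=w/\epsilon$ is divisible by $\lambda$.

We construct nonnegative integer functions $u_i$ satisfying
$$\lambda\mid\textstyle\sum u_i,\qquad u_i\le\mu/2^i,\qquad u_i\ge\mu/2^i-3\ \text{ on }Y^+.$$
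Suppose $\mu/2^i\ge8$. Let $\eta_i$ be the parity function of $u_i$, increased by 2 on $j$ elements of $Y^+$. Choose $j\in[2\lambda,3\lambda)$ so that $u_{i+1}=(u_i-\eta_i)/2$ has sum divisible by $\lambda$. Then $u_{i+1}$ has the required properties. Moreover $0\le\eta_i\le3$, and $\sum\eta_i$ is a multiple of $\lambda$ that is at least $4\lambda$.

Stop at the index $I$ with $4\le\mu/2^I<8$. Then $u_I\le7$ and $\sum u_I\ge8\lambda$. By Lemma 4, each $\eta_i$, and also $u_I$, is a sum of $O(1)$ indicators of $\lambda$-sets. Since
$$w=\epsilon\Big(2^Iu_I+\sum_{i<I}2^i\eta_i\Big),$$
the function $w$ is a sum of $O(\log\lambda)$ terms $a\mathbf 1_Z$ with $a$ admissible and $|Z|=\lambda$. Apply one patch for each term. ∎

**Lemma 8 (filling).**

*(a) Let $G$ be a 5-colourable graph with $O(\lambda)$ vertices and admissible degrees. Adjoin at most two isolated edges $u_jy_j$, called ports, with admissible numbers $\delta_j$. Suppose that*
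$$\gcd(3,\lambda)\ \big|\ 2|E(G)|+\textstyle\sum_j\delta_j.\tag{3}$$
*Then there is a clean extension in which every edge of $G$ gains $\lambda-1$ triangles and port $j$ gains $\delta_j$. It has $O(\lambda\log\lambda)$ new vertices, which induce an 8-colourable graph.*

*(b) If $3\mid\lambda$, there is an 8-colourable $\lambda$-graph with $O(\lambda\log\lambda)$ vertices whose number of edges is $1$ modulo $3$.*

*Proof.* (a) The number on the right of (3) is divisible by $\gcd(6,\lambda)$. So we can choose $0\le h<\lambda$ with
$$2|E(G)|+\textstyle\sum_j\delta_j+6h\equiv0\pmod\lambda.$$
Let $G'$ be $G$ together with $h$ new disjoint triangles. Add an independent set $X$ of size $\lambda-1$, joined to $V(G')$ and to the $y_j$. Every edge of $G'$ gains $\lambda-1$ triangles. For each port, apply a patch with sides $\{y_j\}$ and $X\cup\{u_j\}$ and with $a=\delta_j$.

Only the edges from $X$ to $Y=V(G')\cup\{y_j\}_j$ still need triangles. Such an edge $xy$ needs $w(y)$ more, where $w(y)=\lambda-\deg_{G'}y$ on $V(G')$ and $w(y_j)=\lambda-\delta_j$. These values are admissible, and their sum is divisible by $\lambda$.

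Partition $Y$ into independent sets $Y_1,\dots,Y_5$. Add vertices $z_1,\dots,z_5$ joined to $X$, and choose admissible values $w(z_i)\equiv-\sum_{Y_i}w\pmod\lambda$. Apply Lemma 7 to each pair $(X,Y_i\cup\{z_i\})$ with weights $w$. Then apply it to $(X,\{z_1,\dots,z_5\})$ with weights $\lambda-w$. All triangle counts are now correct.

To colour the new vertices, use three colours for the $h$ triangles, one for $X$, one for the $z_i$ and the sets $Y^+$, and three for the patches. New vertices of different patches are nonadjacent.

(b) Run the construction with $G$ empty, no ports, and $h=\lambda/3$. Joining $X$ creates $\lambda(\lambda-1)$ triangles, and each patch creates a multiple of $\lambda$. So the total number $T$ of triangles is $\lambda/3$ modulo $\lambda$, and the number of edges is $3T/\lambda\equiv1\pmod3$. ∎

## 4. A sparse λ-graph containing the clique

Assume the hypotheses of Theorem 1, with $A$ sufficiently large. Implicit constants in this section and in Section 6 depend only on $e$. Put
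$$N=v-s,\qquad r=k-s+1,\qquad\Lambda=\lambda-s+2,\qquad K=\lceil\log v\rceil^6.$$
By (1), $k<v$ and $\Lambda\ge0$. Taking $A$ large therefore forces $v$ to be large. If $e\ge2$, then $k(e-1)=(s-1)(\lambda-s+e+1)$, so $k/\lambda\le s$. For every $e$ we thus have
$$\lambda+2\ge s\ge(\log v)^A,\qquad r\ge k/2,\qquad eN=sr.\tag{4}$$

**Proposition 9.** *There is a $\lambda$-graph $G$ on $C\sqcup V$, with $|C|=s$ and $|V|=N$, such that:*

1. *$C$ is a clique, its vertices have degree $k$, and every vertex of $V$ has exactly $e$ neighbours in $C$;*
2. *every vertex of $V$ has degree at most $K\lambda$;*
3. *$G[V]$ is $K$-colourable, and its components have at most $Ks\lambda$ vertices;*
4. *$6\mid vk-2|E(G)|$.*

*Proof.*

### Step 1. The design

For $e\ge2$, let $\Lambda_0$ be the least positive integer satisfying Wilson's divisibility conditions for $s$ and $e$. It divides $e(e-1)$, and by (1) it divides $\Lambda$. Let $\mathcal D$ be a $2$-$(s,e,\Lambda_0)$ design on $C$. For $e=1$, let $\mathcal D$ consist of the singletons. In both cases the replication number $r_0$ of $\mathcal D$ is $O(\lambda)$ and divides $r$.

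Let $V$ be the set of blocks of $r/r_0$ copies of $\mathcal D$, and write $L(x)\subset C$ for the block represented by $x$. Then $|V|=N$, each point lies in $r$ blocks, and each pair lies in $\Lambda$ blocks. Make $C$ a clique and join each $x$ to $L(x)$. This gives property 1, and every edge inside $C$ lies in $s-2+\Lambda=\lambda$ triangles.

Split $C$ into $q_0=60e^2(2e+1)$ nearly equal groups. The *type* of a block is the set of groups it meets. There are at most $T_0=q_0^e$ types.

We choose $13(2e+1)$ pairwise disjoint **reserved types**, each accounting for at least a fraction $1/(2T_0)$ of $\mathcal D$. This can be done greedily. Rarer types account for less than half of the blocks. Each group meets at most a fraction $2e/q_0$ of the blocks, so the types already chosen also exclude less than half.

Put $\pi=200e^2\lambda$ and $\kappa=6\lceil T_0^2\pi/r_0\rceil$. Partition $V$ into **clusters** $V_i$, each consisting of $\kappa$ copies of $\mathcal D$, except that the last has between $\kappa$ and $2\kappa$ copies. In $V_i$ each point lies in $r_i$ blocks, where
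$$T_0^2(\pi+1)\le r_i=O(\lambda).$$
Thus $|V_i|=\Theta(s\lambda)$, and there are $\Theta(k/\lambda)$ clusters.

Modulo 6, the pair $(r_i,|V_i|)$ is $(0,0)$ or $(r,N)$. By (1),
$$r(\lambda-e+1)=k\lambda-2(s-1)\lambda+(s-1)(s-2),\qquad Ne(e-1)=s(s-1)(\lambda-s+2).$$
Consequently
$$2\mid r_i(\lambda-e+1),\qquad\gcd(3,\lambda)\mid e(e-1)|V_i|.\tag{5}$$

### Step 2. The edges between $C$ and $V$

For each $c\in C$ and each cluster, partition the $r_i$ blocks through $c$ into **pieces**, as follows. Choose a most frequent type among them. For every other type present, form a piece from all its blocks together with $\pi$ or $\pi+1$ blocks of the most frequent type, so that the piece has even size. The remaining blocks form one last piece.

This gives at most $T_0$ pieces for each point and cluster. Each piece $P$ involves at most two types and has $\pi\le|P|=O(\lambda)$. By (5), $(\lambda-e+1)|P|$ is even.

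Colour $V$ independently and uniformly with $\mathbb Z_5$. There are at most $ev$ pieces. By Hoeffding's inequality and (4), we can fix a colouring in which no colour occupies more than $0.21|P|$ vertices of any piece $P$.

In a piece $P$ at $c$, forbid the pairs of blocks that share a point other than $c$. The forbidden graph has maximum degree at most $(e-1)\Lambda\le e\lambda$. Lemma 5 with $\Delta=e\lambda$ gives a $(\lambda-e+1)$-regular graph $F_P$ on $P$ that avoids these pairs and joins only consecutive colours. Add $F=\bigcup_PF_P$ to our graph.

The graph $F$ is triangle-free. The ends of each of its edges share exactly one point, so the $F_P$ are edge-disjoint and $F[P]=F_P$. Every edge between $C$ and $V$ now lies in $(e-1)+(\lambda-e+1)=\lambda$ triangles. Every edge of $F$ lies in exactly one.

### Step 3. Parity

We now add auxiliary vertices, which will be identified with vertices of $V$ in Step 5. For each cluster, we want to partition the edges lying in just one triangle into $O(s)$ induced subgraphs, called **tasks**. Each task must be 5-colourable, with $O(\lambda)$ vertices and admissible degrees.

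Unless $\lambda$ and $e$ are both even, the graphs $F_P$ already do this. Suppose they are both even. Then every piece has even size.

Start with the graph on $\mathbb Z_3^2$ in which two vertices are adjacent when they differ in both coordinates. Every edge lies in one triangle and every vertex in two. Split $(0,0)$ into two *terminals*, each keeping one of its triangles, and call the result $\Theta$. The first coordinate of a vertex is its *level*. A terminal has one neighbour on each other level, and any other vertex has two.

For each $x$ in the cluster, pair up the $e$ pieces containing $x$. Regard each pair as an edge, marked $x$, of a loopless multigraph on the pieces. The degree of $P$ is the even number $|P|$, so this multigraph decomposes into cycles. Their lengths are at least 2 and at most $sT_0=O(\lambda)$.

For each such cycle $P_1,x_1,P_2,x_2,\dots,P_\ell,x_\ell$, add copies $\Theta_j$ of $\Theta$ with terminals $a_j,b_j$, and assign $\Theta_j$ to $P_j$. Add the triangles $b_jx_ja_{j+1}$, with indices modulo $\ell$. Every new edge lies in exactly one triangle, and that triangle consists of new edges. The tasks are the following induced subgraphs.

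* For each piece $P$, take $P$ together with levels 0 and 1 of the copies assigned to $P$. The degrees are $\lambda-e+2$ and 2, and five colours suffice.
* Levels 0 and 2 of all copies induce a disjoint union of cycles, each of length $O(\lambda)$. Group them into $O(s)$ tasks of order $O(\lambda)$.
* Levels 1 and 2 of all copies induce disjoint hexagons. Group them in the same way.

These tasks partition the required edges and have admissible degrees.

### Step 4. Filling the tasks

By (5), the total number of task edges in a cluster is divisible by $\gcd(3,\lambda)$. Order the tasks of the cluster. For consecutive tasks $j$ and $j+1$, introduce a new isolated edge. Use it as a port of task $j$ with value $\delta_j\in\{0,2,4\}$, and as a port of task $j+1$ with value $\lambda-\delta_j$.

Choose the $\delta_j$ successively so that (3) holds for every task but the last. It then holds for the last as well. Apply Lemma 8(a) to all tasks. The whole graph is now a $\lambda$-graph.

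If $3\nmid\lambda$, both its number of edges and $vk/2$ are divisible by 3. If $3\mid\lambda$, make these numbers congruent modulo 3 by adding at most two disjoint copies of the graph in Lemma 8(b). Count these as auxiliary vertices of the first cluster. Property 4 now holds.

Let $W_i$ be the set of auxiliary vertices of cluster $i$, and let $\widetilde G_i$ be the graph on $V_i\cup W_i$. We have:

* $|W_i|=O(s\lambda\log\lambda)$, and $\widetilde G_i$ has maximum degree $O(\lambda\log\lambda)$;
* $W_i$ is 13-colourable, using five colours for the copies of $\Theta$ and the ports, and eight for the rest;
* an auxiliary vertex has no neighbour in $C$, and its neighbours in $V$ lie in a single piece.

### Step 5. Eliminating the auxiliary vertices

Allocate $2e+1$ reserved types to each of the 13 colours. The blocks adjacent to an auxiliary vertex meet at most $2e$ groups in total. We can therefore give that vertex a *target type* which is allocated to its colour and avoids these groups. Adjacent auxiliary vertices then have disjoint target types.

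For each reserved type, every cluster contains $\Omega(s\lambda)$ vertices of that type with a single $\mathbb Z_5$-colour. These form an independent set of $F$. Partition each $W_i$ into at most $\nu=O(\log\lambda)$ **packets**, each with a single target type and small enough to fit into any such set. Packets are independent sets.

Group the clusters into families of between $30\nu^5$ and $60\nu^5$ clusters. This is possible because $k/\lambda\ge(\log v)^A$. We choose a host cluster for each packet, within its own family, one packet at a time.

Let $E_i$ consist of $i$ and the hosts chosen so far for packets of $W_i$. Call two clusters adjacent if they lie in a common $E_i$. For the next packet of $W_i$, choose a host that has been used fewer than $2\nu$ times and has distance at least 3 from every member of $E_i$. The first condition excludes at most half of the family. The graph on clusters has maximum degree at most $3\nu^2$, so the second excludes at most
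$$\nu(1+3\nu^2+9\nu^4)\le13\nu^5$$
clusters. A choice is always available. It preserves two properties:

$(*)$ Two clusters lie together in at most one $E_i$, and any three pairwise adjacent clusters lie in a common $E_i$.

Identify each packet injectively with an $F$-independent set of its target type in its host. Call the resulting graph $G$.

Each $\widetilde G_i$ is embedded injectively, and by $(*)$ the images are edge-disjoint. We check that no triangle is created.

* The only edges within a cluster are those of $F$.
* A triangle meeting three clusters lies in one image, by $(*)$.
* Suppose a triangle has $x,x'$ in cluster $a$ and $y$ in another cluster. By $(*)$, both $xy$ and $x'y$ come from one $\widetilde G_i$. If $a\ne i$, then $x,x'$ lie in the image of one packet and are nonadjacent. So $a=i$, and the triangle comes from $\widetilde G_i$.
* By the choice of target types, every edge of $G[V]$ outside $F$ joins disjoint blocks. So no new triangle meets $C$.

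Thus $G$ is a $\lambda$-graph with properties 1 and 4. Each vertex of $V$ receives at most $2\nu$ auxiliary vertices, so its degree is $O(\lambda\log^2\lambda)$. Each component of $G[V]$ lies in one family. It therefore has $O(\nu^5s\lambda)$ vertices and chromatic number $O(\nu^5)$. This gives properties 2 and 3. ∎

## 5. λ-graphs with prescribed degrees

This section is independent of Section 4, and its constants are absolute. Put $\rho=2$ if $\lambda$ is odd and $\rho=1$ otherwise. The *oscillation* of a function is its maximum minus its minimum.

**Proposition 10.** *There are constants $\lambda_0,c$ with the following property. Let $\lambda,K,k,n$ and $M=2^m$ be integers satisfying*
$$\lambda\ge\lambda_0,\quad K\ge\log\lambda,\quad K^{10}\le M\le2^K,\quad k\ge K^4\lambda,\quad n\ge k\,2^{c\sqrt{\log(k/\lambda)}}.$$
*Then there is a graph $R$ on $\mathbb F_2^m$, of maximum degree at most $K^4$, for which the following holds.*

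*Let a set $V$ be partitioned into cells $X_u$, $u\in\mathbb F_2^m$, of sizes $n$ or $n+1$. Let $d:V\to\rho\mathbb Z$ satisfy $k-K\lambda\le d\le k$ and $6\mid\sum d$. Then there is a $\lambda$-graph on $V$ with degree function $d$ whose edges only join cells adjacent in $R$.*

*Proof.* Write $N=|V|$. We may assume that $K$ is large.

### Step 1. Layers that do not interact

For each standard basis vector $g$ we construct $2K^2$ **layers of direction $g$**. A layer is specified by two vectors $y,y'$, and has *difference set*
$$S=\{y,y',y+y'\}+\{0,g\}.$$
Choose the layers successively. Let $\Omega$ be the set of sums of at most three vectors taken from the standard basis and the earlier difference sets, including the empty sum. Since $m\le K$,
$$|\Omega|\le(1+K+12K^3)^3<M/2.$$
So we can choose $y,y'$ with $y,y',y+y'\notin\Omega$.

Then $g,y,y'$ are linearly independent. The set $S$ contains no basis vector, no earlier difference, and no sum of two earlier differences. The sum of two members of $S$ lies in $S\cup\{0,g\}$, so it is not an earlier difference. Hence the difference sets are disjoint, and three differences with sum zero always belong to the same layer.

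Let $R$ be the Cayley graph defined by all the differences. Its degree is at most $12K^3\le K^4$.

Call $X_u\cup X_{u+g}$ a **$g$-unit**. In a layer of direction $g$, the cosets of $\langle g,y,y'\rangle$ group the $g$-units into $M/8$ **quadruples**. A *graph in this layer* is a graph whose edges only join different units of the same quadruple.

If we put a $\lambda$-graph in each layer, their union is edge-disjoint and each of its triangles lies in one layer. So the union is a $\lambda$-graph, and the degrees add. It remains to make them add up to $d$.

### Step 2. Adjustable degrees

**Claim.** There is a number $\sigma=O(n\lambda K^2)$, divisible by $6\lambda$, with the following property for each direction $g$. Suppose $\psi:V\to\rho\mathbb Z$ has sum $\sigma$ and oscillation at most $K^{3/2}\lambda$ on every $g$-unit. Then $\psi$ is the degree function of a union of $\lambda$-graphs in $K^2+O(K)$ layers of direction $g$.

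To prove this, put
$$h=\lfloor n/(100\lambda)\rfloor,\quad p=h\lambda,\quad I=\lceil\log(2\lambda)\rceil,\quad a_i=100\lambda+\rho2^i\quad(0\le i\le I).$$
Then $n/200\le p\le n/100$ and $a_i\le108\lambda$. We use two kinds of layers.

*Fine layers.* For each $i$ use 1000 layers. In each quadruple of such a layer, place $4h$ disjoint copies of $J(a_i)$, rotating the four colour classes through the four units. Each unit receives $p$ vertices of degree $a_i$ and $ha_i$ vertices of degree $2\lambda$. They fit because $p+ha_i\le2n$. Modulo $2\lambda$, the degree function on a unit is $\rho2^i\mathbf 1_Z$, where $Z$ is a $p$-subset of our choice.

*Coarse layers.* Use $K^2$ further layers, placing $4h$ copies of $K_{\lambda,\lambda,\lambda}$ in each quadruple by the same rotation. The degree function on a unit is $2\lambda\mathbf 1_Z$, where $Z$ is a $3p$-subset of our choice.

The choices in different units and different layers are independent. The total degree on any unit is
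$$\sigma=3000p\sum_{i=0}^I a_i+6\lambda pK^2.$$

Fix a unit $U$. Since $1\le1000p/|U|\le5$, there is a function $\beta:U\to\{1,\dots,5\}$ with sum $1000p$. The function $\psi/\rho-(2^{I+1}-1)\beta$ has sum divisible by $Q=2\lambda/\rho$. It is therefore congruent modulo $Q$ to an integer function $\phi$ with sum zero and $|\phi|\le Q\le2^I$: take least nonnegative residues, and subtract $Q$ from the appropriate number of them.

We can write
$$\phi=\sum_{i=0}^I2^i\phi_i,$$
where each $\phi_i$ has values in $\{-1,0,1\}$ and sum zero. Indeed, $\phi$ has an even number of odd values. Let $\phi_0$ be $1$ at half of these places, $-1$ at the other half, and zero elsewhere. Then $(\phi-\phi_0)/2$ has sum zero and absolute value at most $2^{I-1}$. Continue until the bound is 1.

By Lemma 4, $\beta+\phi_i$ is a sum of 1000 indicators of $p$-sets. Use these sets in the fine layers. Their total degree function $f$ satisfies
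$$f\equiv\rho\sum_i2^i(\beta+\phi_i)\equiv\psi\pmod{2\lambda},\qquad0\le f=O(K\lambda).$$

The integer function $(\psi-f)/(2\lambda)$ has sum $3pK^2$ on $U$. Its mean lies between $K^2/200$ and $3K^2/200$, and its oscillation is $O(K^{3/2})$. Its values therefore lie in $[0,K^2]$. By Lemma 4, the coarse layers can supply exactly $\psi-f$. This proves the claim.

### Step 3. The bulk of the edges

Set aside the layers needed for the claim in all $m$ directions. The remaining degree sum is
$$\Sigma=\sum_Vd-m\sigma M/2.$$
It is divisible by 6. It lies between $kN/2$ and $kN$, because $m\sigma M=O(N\lambda K^3)$.

Using $O(1)$ spare layers, we construct a $\lambda$-graph $H_0$ with degree sum exactly $\Sigma$ and degree oscillation $O(\lambda)$. Put
$$D=\lfloor\Sigma/(2\lambda N)\rfloor-2,\qquad q=\lfloor2n/(3\lambda)\rfloor-1.$$
For $c=c_0+1$, Behrend's theorem gives a progression-free set of $D$ integers in $[1,q/3]$. On three copies of $\mathbb Z_q$, take the union of the triangles $(x,x+a,x+2a)$, with $x\in\mathbb Z_q$ and $a$ in this set. This is the Ruzsa–Szemerédi graph. It is $2D$-regular. Each edge lies in exactly one triangle, since any triangle gives a solution of $a+a'=2a''$.

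Replace each vertex by $\lambda$ independent copies. The result is a $2D\lambda$-regular tripartite $\lambda$-graph with parts of size $q\lambda$. In one layer, place four disjoint copies of it in each quadruple, each omitting a different unit. In each unit $U$ this leaves an uncovered set $U^-$ with $3\lambda\le|U^-|\le7\lambda$.

By Lemma 4, there are $\lfloor D|U^-|/\lambda\rfloor\le7D$ subsets of $U^-$, each of size $\lambda$, that cover every vertex $D-1$ or $D$ times. In a second layer, make each subset one side of a $K_{\lambda,\lambda,\lambda}$. Put the other two sides in the next two units of the quadruple, in cyclic order, on vertices outside the uncovered sets that are used only once in this layer. There is room, since at most $14D\lambda\le7k$ such vertices are needed per unit. These copies overlap only within an independent set, so their union is a $\lambda$-graph.

Every degree is now within $2\lambda$ of $2D\lambda$. The number $E$ of edges still needed to reach degree sum $\Sigma$ is a multiple of 3 in $[\lambda N,4\lambda N]$. Choose $b\in[\lambda,2\lambda)$ with $b\equiv-E/3\pmod\lambda$. We can then write
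$$E=3b(2\lambda-1)+3\lambda\sum_jb_j,$$
with $O(N/\lambda)$ integers $b_j\in[50\lambda,100\lambda)$.

The graphs $J'(b)$ and $J(2b_j)$ together have exactly $E$ edges. Each is 4-colourable and has $O(\lambda)$ vertices. One layer holds $\Omega(N/\lambda)$ of them disjointly, so $O(1)$ layers hold them all. This completes $H_0$.

### Step 4. Distributing the remaining degrees

For each basis vector $g_j$, choose $\beta_j:V\to\rho\mathbb Z$ with sum $\sigma$ on every $g_j$-unit, as nearly constant as possible on each unit. Its oscillation on $V$ is $O(1+\sigma/n^2)=O(1)$. The integer function
$$\eta_0=\frac1\rho\Big(d-\deg_{H_0}-\sum_{j=1}^m\beta_j\Big)$$
has sum zero and oscillation $O(K\lambda)$. Hence $|\eta_0|\le Y$ for some integer $Y=O(K\lambda)$.

We construct integer functions $\eta_1,\dots,\eta_m$ such that $\eta_j$ has sum zero on each subcube of cells obtained by fixing the first $j$ coordinates.

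To obtain $\eta_j$, divide the total of $\eta_{j-1}$ on each $g_j$-unit as equally as possible between its two cells. Within a subcube with the first $j-1$ coordinates fixed, an even number of units have odd total. Give the larger share to the cell with $j$th coordinate zero in exactly half of these units. Both halves of the subcube then have sum zero. Finally, spread each cell's total as evenly as possible over its vertices.

Cell totals never exceed $(n+1)Y$ in absolute value, so $|\eta_j|\le2Y$. Also $\eta_m=0$. The functions
$$\psi_j=\beta_j+\rho(\eta_{j-1}-\eta_j)$$
have sum $\sigma$ on every $g_j$-unit and oscillation $O(K\lambda)$. The claim realises each of them in its own direction. Since $\sum_j\psi_j=d-\deg_{H_0}$, the proof is complete. ∎

## 6. Proof of Theorem 1

Take $G$ from Proposition 9, and keep $N,r,K$ as in Section 4. Put $q=K^9$ and $T=Kq^{e+1}$. Let $M$ be the power of two with $8T^2\le M<16T^2$, and let $n=\lfloor N/M\rfloor$. Thus $M$ is bounded by a power of $\log v$ whose exponent depends only on $e$.

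**The hypotheses of Proposition 10.** For large $A$ we have $\lambda\ge\lambda_0$, $K^{10}\le M\le2^K$ and $k\ge K^4\lambda$. We also have
$$\sqrt s\ge4eM,\qquad\sqrt s\ge2^{c\sqrt{\log(k/\lambda)}}.$$
The first inequality follows from (4). The second follows from $k/\lambda\le s$ when $e\ge2$, and from the extra hypothesis when $e=1$. Therefore
$$n\ge\frac{sk}{4eM}\ge k\,2^{c\sqrt{\log(k/\lambda)}}.$$

Define $d(x)=k-\deg_Gx$ on $V$. Then $k-K\lambda\le d\le k$, and $\sum d=vk-2|E(G)|$ is divisible by 6. If $\lambda$ is odd, then $k$ and all degrees of $G$ are even, so $d$ is even. It remains to choose the cells.

**Classes.** Split $C$ into $q$ parts of size at most $2s/q$. The components of $G[V]$ have size at most $Ks\lambda\le N/q$. So we can group them into $q$ *regions* of size at most $2N/q$. Fix a proper $K$-colouring of $G[V]$.

Classify the vertices $x\in V$ by colour, by region, and by the set of parts of $C$ met by $L(x)$. This gives at most $T$ classes, each an independent set. Call two classes *related* if they have the same region or meet a common part of $C$.

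Vertices at distance at most 2 in $G$ lie in related classes. The classes related to any given class contain at most
$$2N/q+e(2s/q)r=O(N/q)\tag{6}$$
vertices altogether.

Classes smaller than $N/(2T)$ cover at most half of $V$. By (6), we can greedily choose $e+2$ pairwise unrelated classes $Q_1,\dots,Q_{e+2}$, each of size at least $N/(2T)\ge4Tn$. Any class is related to at most $e+1$ of them.

**Cells.** Prescribe $M$ cell sizes, each $n$ or $n+1$, with sum $N$. Process the classes one at a time, ending with $Q_1,\dots,Q_{e+2}$. Fill whole cells from the current class as long as possible. If a remainder is left, put it in the next cell and complete that cell from an unrelated $Q_j$. For the remainders of $Q_1,\dots,Q_{e+1}$, use $Q_{e+2}$.

At most $Tn$ vertices are borrowed in total, so the supply is sufficient. The last class fills the remaining cells exactly. Every cell is independent in $G$. It meets at most two classes, and at most $T$ cells meet two.

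Let $B$ be the graph on the cells in which two cells are adjacent if they contain vertices at distance at most 2 in $G$. By (6), its maximum degree satisfies
$$\Delta(B)\le T+O\big(N/(qn)\big)=O(M/K^9).$$

Let $R$ be the graph of Proposition 10, and let $R^2$ join the pairs at distance 1 or 2 in $R$. Then $\Delta(R^2)\le K^8$. By the Sauer–Spencer theorem, we can index the cells by the vertices of $R$ so that $B$ and $R^2$ have no common edge.

**The graph.** Proposition 10 gives a $\lambda$-graph $H$ on $V$ with degree function $d$, whose edges follow $R$. Put $\Gamma=G\cup H$.

The ends of an edge of $H$ have distance at least 3 in $G$. So the union is edge-disjoint, and no triangle has exactly one edge in $H$.

Suppose a triangle had two edges in $H$ and one in $G$. The ends of its $G$-edge lie in distinct cells, since cells are independent. These cells would be adjacent in both $B$ and $R^2$, which is impossible.

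Hence $\Gamma$ is a $k$-regular $\lambda$-graph on $v$ vertices. No edge at $C$ was added, so $C$ is a regular clique of size $s$ and nexus $e$.

**Strictness.** Fix $x\in V$. Any vertex of $V$ within distance 2 of $x$ lies in a cell reached from the cell of $x$ by at most one $B$-edge, by at most two $R$-edges, or by one edge of each kind. The number of such cells is at most
$$1+\Delta(B)+K^8+2K^4\Delta(B)<M.$$
So some nonadjacent pair has no common neighbour. On the other hand, a vertex of $V$ and any of its non-neighbours in $C$ do have a common neighbour. Thus $\Gamma$ is neither complete nor strongly regular. Since $C$ is a dominating clique, the diameter is exactly 3.

Finally, the cells are independent in $\Gamma$. A clique meeting $V$ therefore has at most $M+e<s$ vertices, so $C$ is the only clique of size $s$. ∎

## 7. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* We may assume $A\ge2$. Put $\gamma=1/(2A^2)$. For $s,t\ge2$,
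$$\frac k\lambda\ge\frac{\min(s,t)}{2(e+1)},\qquad v\le s^2t.$$
For large $s$, the stated range gives $\min(s,t)\ge(\log\max(s,t))^{A+1}$. Hence $k/\lambda\ge(\log v)^A$. When $e=1$ we also have
$$\log v\le2\log s+\gamma(\log s)^2\le(\log s)^2/A^2.$$
So Theorem 1 applies.

Every positive multiple $t$ of $6e$ gives a feasible tuple, because then $(v,k,\lambda)\equiv(s,s-1,s-2)\pmod6$. Taking $t=6es$ proves the last assertion. ∎

*Proof of Theorem 3.* For the lower bound, apply Corollary 2 with $t$ the largest multiple of 6 not exceeding $s^{\gamma\log s}$.

The upper bound uses Szemerédi's argument for the Erdős–Rothschild problem on edges in triangles (see [7]). For nexus 1, condition (1) gives $\lambda=s-2\ge1$ and $k\ge v/s$. The graph has $vk\lambda/6$ triangles, and deleting an edge destroys at most $\lambda$ of them. At least $v^2/(6s)$ edges must therefore be deleted to destroy them all.

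Take $\varepsilon=1/(7s)$ in the triangle removal lemma. It follows that
$$\delta v^3<vk\lambda/6<sv^2,$$
so $v<s/\delta$. Fox's bound on $1/\delta$ completes the proof. ∎
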